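\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\G}{\widehat{\mathfrak g}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\ol}{\overline}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\ad}{\on{ad}}
\newcommand{\lo}{_{\on{loc}}}

\begin{document}

\title{Wakimoto realization from screening operators in degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}


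\maketitle

\section{Introduction}

In \cite{FF4} B.~Feigin and E.~Frenkel described the affine vertex
algebra $V_k$ of a simple Lie algebra $\g$ in terms of free fields. Their
main theorem says that at generic level $V_k$ is the joint kernel of
the screening operators on the vacuum Wakimoto module, and that the Lie
algebra of its Fourier coefficients is the joint kernel of the induced
operators on local functionals. The existence of the Wakimoto
realization is part of this statement.

In this paper we give a short proof of the whole theorem, for every
irrational level. We assume neither the Wakimoto realization nor its
compatibility with the screening operators. The only tools are the basic
calculus of vertex algebras and the Casimir operator of an affine
algebra.

We start with a review of the known arguments.

\subsection{Overview of earlier proofs}
The proof in \cite{FF4} places the screening operators in a complex
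modeled on the BGG resolution of a quantum group. Its differentials are
multiple contour integrals, defined by analytic continuation. The
cohomology is computed in a classical limit, and the answer is then
deformed.

The other known route has three separate steps. The first is to
construct the realization. It was found by Wakimoto \cite{W} for
$\mathfrak{sl}_2$, and by Feigin and Frenkel \cite{FF1,FF2} in general,
by a cohomological cancellation of the anomaly (see \cite{F}).
De Boer and Feh\'er \cite{dBF} wrote down all the currents and checked
their operator products directly. The realization can also be extracted
from chiral differential operators on the group \cite{FG,DL}, and it has
recently been recovered from BV quantization \cite{Y}. The second step
is to show that the currents commute with the screening operators, by
a further computation \cite{FFR,dBF} or by semi-infinite parabolic
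induction \cite{F}. The third is to find the kernel, using a resolution of
$V_k$ by Wakimoto modules; see \cite{FF3,ACL}, and \cite[Sect.~3]{AF} for
a concise account.

\subsection{The present work}
The first step, which is the hardest one, turns out to follow from the
second. A vector of degree one in the kernel of the screening operators
is determined by the vector field that it defines on the big cell of the
flag manifold (Lemma~\ref{rigid}). So currents lying in the kernel must
have the same brackets as their vector fields, and no anomaly can occur.
It remains to exhibit such currents. They are given by the three-term
formula \eqref{current}, and the screening operators kill them because
of the value of one trace. The table compares the arguments.

\bigskip

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
Step & Earlier proofs & Present proof \\
\hline
\hline
Affine relations & cohomology, operator products, & automatic, by \\
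 & or chiral differential operators & Lemma~\ref{rigid} \\
\hline
Currents are screened & operator products, & one trace \\
 & or parabolic induction & \\
\hline
Kernel on vectors & BGG resolution & induction is exact \\
\hline
Kernel on functionals & double complex & $\pa$ is injective \\
\hline
\end{tabular}
\end{center}

\bigskip

Several ingredients are borrowed. The idea of deducing the realization
from the screening operators is that of \cite{FF4}. Formula
\eqref{current} is the classical current of \cite{dBF}, normally ordered
with respect to the right currents of $\n_+$; in this ordering it needs
no correction term. Similar formulas relate left and right currents on
a group in \cite{GMS,AG}, and the description of degree one by vector
fields and one-forms is standard in that theory.
Proposition~\ref{induced} and its proof by characters are known, see
\cite[Sect.~3]{AF}. Lemma~\ref{casimir} combines the usual Casimir
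argument with an observation of Li \cite{Li} on vectors killed by the
translation operator. The parts we have not found in the literature are
the derivation of the affine relations in Sect.~\ref{currents} and the
treatment of local functionals without a resolution in
Sect.~\ref{functionals}.

\section{Wakimoto realization}    \label{setup}

Let $\g = \n_- \oplus \h \oplus \n_+$ be a simple Lie algebra with
positive roots $\De_+$ and simple roots $\al_1,\ldots,\al_\ell$, and put
$Q_+ = \sum_i \Z_{\geq 0}\al_i$. We normalize the invariant inner product
so that the Killing form is $2h^\vee(\cdot,\cdot)$, where $h^\vee$ is the
dual Coxeter number, and use it to identify $\h$ with $\h^*$. Choose
root vectors with $(e_\al,f_\al)=1$, so that $[e_\al,f_\al]=\al$, and put
$e_i=e_{\al_i}$, $f_i=f_{\al_i}$. Throughout the paper
$$
\nu \in \C^\times, \qquad k = \nu^{-1}-h^\vee .
$$

Let $\G$ be the affine algebra of $\g$, and $y(n) = y \otimes t^n$. For
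a $\g$--module $E$ we denote by
$$
\Ind E = U(t^{-1}\g[t^{-1}]) \otimes E
$$
the induced $\G$--module of level $k$, with $t\g[t]$ acting on $E$ by
zero. It is graded by $\deg E=0$, $\deg y(n)=-n$. The functor $\Ind$ is
exact, and $V_k = \Ind \C$.

Let $G$ be the adjoint group of $\g$ and $N_+$ the subgroup with Lie
algebra $\n_+$. Write $A=\C[N_+]=\C[x_\al]_{\al\in\De_+}$, where the
coordinate $x_\al$ is homogeneous of weight $-\al$ for the Cartan
subgroup. Each $e \in \n_+$ defines a vector field
$$
(e^R P)(g) = \frac{d}{ds} P(g\exp se)\Big|_{s=0}, \qquad
e_\al^R = \sum_{\beta\in\De_+} P^R_{\al,\beta} \frac{\pa}{\pa x_\beta},
$$
and $[e^R,e'^R]=[e,e']^R$.

The free fields have modes $a_\al(n)$, $a^*_\al(n)$ and $b_h(n)$, the
last being linear in $h \in \h$; we put $b_i=b_{\al_i}$. Their only
non-zero commutators are
$$
[a_\al(n),a^*_\al(-n)]=1, \qquad [b_h(n),b_{h'}(-n)] = \nu n (h,h').
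$$
The Fock module $W_\la$ is generated by a vector $v_\la$ such
that\footnote{The factor $\nu$ in the last formula is omitted in
\cite{FF4}. It is forced by the relation $[\pa,b_h(1)]=-b_h(0)$, and
it has no effect on the screening operators.}
$$
a_\al(n-1)v_\la = a^*_\al(n) v_\la = b_h(n) v_\la = 0 \quad (n>0),
\qquad b_h(0)v_\la = \nu(h,\la)v_\la .
$$
It has two gradings. For the {\em degree}, $v_\la$ has degree $0$ and
every $n$th mode has degree $-n$. For the {\em weight}, $v_\la$,
$a_\al(n)$, $a^*_\al(n)$, $b_h(n)$ have weights $\la$, $\al$, $-\al$, $0$.
Putting $x_\al=a^*_\al(0)$, we identify the part of degree $0$ with
$Av_\la$.

The space $W_0$ is a vertex algebra, generated by
$a_\al(z)=\sum a_\al(n)z^{-n-1}$, $a^*_\al(z)=\sum a^*_\al(n)z^{-n}$ and
$b_h(z)=\sum b_h(n)z^{-n-1}$. We write $Y(u,z)=\sum u_{(n)}z^{-n-1}$. Each
$W_\la$ is a $W_0$--module, with a translation operator $\pa$ such that
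$\pa v_\la = b_\la(-1)v_\la$. Put
\begin{align*}
e^R_\al(z) &= \sum_{n\in\Z} e^R_\al(n)z^{-n-1}
= \sum_{\beta\in\De_+} :a_\beta(z) P^R_{\al,\beta}(a^*(z)):, \\
V_{-\al_i}(z) &= T_i \exp\Big( \sum_{n<0} \frac{b_i(n)}{n}z^{-n}\Big)
\exp\Big( \sum_{n>0} \frac{b_i(n)}{n}z^{-n}\Big),
\end{align*}
where $T_i: W_0 \to W_{-\al_i}$ takes $v_0$ to $v_{-\al_i}$ and commutes
with all modes other than the $b_h(0)$. The {\em screening operators}
are
$$
G_i = \on{Res}_z \, e^R_i(z) V_{-\al_i}(z): W_0 \to W_{-\al_i},
\qquad i=1,\ldots,\ell .
$$
They preserve degree and weight. (The opposite sign convention for $e^R$
only changes their sign.) Like any residue of a vertex operator, $G_i$
satisfies
\begin{equation}    \label{der}
[G_i,\pa]=0, \qquad \text{and} \qquad [G_i,u_{(n)}]=0 \quad
\text{if } G_i u=0 .
\end{equation}
Indeed, extend $V_{-\al_i}(z)$ by zero to $W_0 \oplus W_{-\al_i}$. It is
translation covariant and local with respect to the free fields. By the
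reconstruction theorem \cite[Sect.~4.4]{FB} this direct sum is a vertex
algebra, and $G_i$ is the $0$th mode of one of its vectors, hence a
derivation.

For a space $M$ with an operator $\pa$, put
$$
D=\pa+\pa_z, \qquad \ol{M} = M[z,z^{-1}]/\on{Im} D .
$$
If $M$ is a vertex algebra, then $\ol M$ is the Lie algebra of its
Fourier coefficients, the class of $uz^n$ standing for $u_{(n)}$. In
particular, $\ol{V}_k$ is the local completion $U_k(\G)\lo$ of the
enveloping algebra (see Remark~\ref{faithful}). By \eqref{der}, $G_i$
induces a map $\ol{G}_i: \ol{W}_0 \to \ol{W}_{-\al_i}$, and we can define
$$
K_\nu(\g) = \bigcap_{i=1}^\ell \on{Ker} G_i \subset W_0, \qquad
J_\nu(\g) = \bigcap_{i=1}^\ell \on{Ker} \ol{G}_i \subset \ol{W}_0 .
$$
The first of these is a vertex subalgebra, again by \eqref{der}. In
\cite{FF4} the constants are also factored out of $\ol{W}_0$. They come
from the vacuum vector of $V_k$, so the theorem below remains true when
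they are factored out on both sides.

We now define the currents. For $\h$--valued and $\n_+$--valued functions
$\phi=\sum_j h_j \phi^j$ and $Z=\sum_\beta e_\beta Z^\beta$ on $N_+$ put
$$
B(\phi)=\sum_j b_{h_j}(-1)\phi^j v_0, \qquad
R(Z)=\sum_{\beta\in\De_+} e^R_\beta(-1) Z^\beta v_0 .
$$
A one-form $\sum P_\al \, dx_\al$ on $N_+$ will be identified with the
vector $\sum a^*_\al(-1)P_\al v_0$. Given $y\in\g$, consider the
$\g$--valued function and the one-form
$$
X(g) = g^{-1}yg, \qquad \om_y = (y, dg\, g^{-1}), \qquad g \in N_+ .
$$
Let $X=X_-+X_0+X_+$ be the triangular decomposition, and set
\begin{equation}    \label{current}
I_y = -R(X_+) + \nu^{-1} B(X_0) - k\,\om_y, \qquad
Y(I_y,z)=\sum_{n\in\Z} I_y(n)z^{-n-1}.
\end{equation}

\begin{thm}    \label{main}
Let $\nu \in \C\setminus\Q$ and $k=\nu^{-1}-h^\vee$. The assignment
$y(n) \mapsto I_y(n)$ defines an isomorphism of vertex algebras
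$V_k \simeq K_\nu(\g)$, and this induces an isomorphism of Lie algebras
$U_k(\G)\lo \simeq J_\nu(\g)$.
\end{thm}

This is Theorem~1 of \cite{FF4}, with ``generic'' made explicit. In
Sect.~\ref{currents} we construct the homomorphism
$V_k \to K_\nu(\g)$ for all $\nu\neq 0$. In Sect.~\ref{kernel} we prove
that both maps are bijective when $\nu \notin \Q$.

\medskip

\noindent{\em Example}. Let $\g=\mathfrak{sl}_2$ and $g=\exp(xe)$. For
$y=e,h,f$ the function $X$ equals $e$, $h+2xe$, $f-xh-x^2e$, and $\om_y$
equals $0$, $0$, $dx$. The three fields are therefore
$$
-a, \qquad -2:\!aa^*\!: + \nu^{-1}b, \qquad
:\!a a^* a^*\!: - \nu^{-1} b a^* - k\,\pa_z a^* .
$$
Up to the automorphism $e\mapsto -e$, $f \mapsto -f$, these are the
formulas of \cite{W}.

\section{The currents}    \label{currents}

In this section we omit $T_i$ and $v_\la$, and so identify all the
$W_\la$ with $W_0$ as vector spaces.

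\subsection{Vectors of degree one}
A vector of degree one has a unique expression
$$
u=\sum_\al a_\al(-1)P_\al + B(\phi)+\om',
$$
where $\om'$ is a one-form. We call the vector field
$\sigma(u)=\sum P_\al\, \pa/\pa x_\al$ its {\em symbol}. For $P\in A$ and
a one-form $\om$, Wick's formula gives in $W_0$
\begin{equation}    \label{wick}
u_{(0)}P=\sigma(u)P, \qquad u_{(0)}\om = L_{\sigma(u)}\om, \qquad
u_{(1)}\om=\om(\sigma(u)),
\end{equation}
where $L$ is the Lie derivative. We have
$\sigma(R(Z))=\sum Z^\beta e^R_\beta$. Since
$(u_{(0)}u')_{(0)}=[u_{(0)},u'_{(0)}]$, we also have
\begin{equation}    \label{symbol}
\sigma(u_{(0)}u')=[\sigma(u),\sigma(u')].
\end{equation}

Functions have weights in $-Q_+$, and one-forms have weights in
$-Q_+\setminus\{0\}$. So for $\al,\beta\in\De_+$ the function
$e^R_\al(1)R(e_\beta)$ is zero. So is the vector
$e^R_\al(0)R(e_\beta)-R([e_\al,e_\beta])$, which has weight $\al+\beta$
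and zero symbol. This gives the familiar relations
\begin{equation}    \label{right}
[e^R(m),e'^R(n)]=[e,e']^R(m+n), \qquad e,e'\in\n_+ .
\end{equation}

\begin{lem}    \label{formulas}
On $A$ the operator $G_i$ acts as $e^R_i$. In degree one,
\begin{align*}
G_i\,\om &= L_{e^R_i}\om - b_i(-1)\,\om(e^R_i), \\
G_i\,B(\phi) &= B(e^R_i\phi)
+\nu\big(e^R_i(-1)-b_i(-1)e^R_i\big)(\al_i,\phi), \\
G_i\,R(Z) &= R\big([e_i,Z]+e^R_iZ\big)
- b_i(-1)\sum_{\beta\in\De_+}[e_i,e_\beta]^R Z^\beta .
\end{align*}
\end{lem}

\begin{proof}
We have $V_{-\al_i}(z)=(1-b_i(-1)z+\cdots)(1+b_i(1)z^{-1}+\cdots)$. Hence
on vectors of degree at most one
$$
G_i = e^R_i(0)-b_i(-1)e^R_i(1)
+\big(e^R_i(-1)-b_i(-1)e^R_i(0)\big)b_i(1).
$$
Now apply \eqref{wick} and \eqref{right}.
\end{proof}

\subsection{The kernel in degree one}

\begin{prop}    \label{screened}
$G_iI_y=0$ for all $y\in\g$ and $i=1,\ldots,\ell$.
\end{prop}

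\begin{proof}
Put
$$
c=(X,e_i), \qquad u=b_i(-1)c, \qquad w=e^R_i(-1)(\al_i,X).
$$
The form $\om_y$ is invariant under right translations, and
$\om_y(e^R_i)=c$. Further, $e^RX=[X,e]$ for all $e\in\n_+$. Since $\al_i$
is simple, this gives
$$
e^R_iX_0=-c\,\al_i, \qquad [e_i,X_+]+e^R_iX_+=(\al_i,X)e_i .
$$
Finally,
$$
\sum_\beta [e_i,e_\beta]^R X_+^\beta
=\sum_\beta \big(f_\beta,[X,[e_i,e_\beta]]\big)=t_i\,c, \qquad
t_i=\on{Tr}_{\n_+}(\ad f_i \ad e_i),
$$
because only the component $cf_i$ of $X$ has the right weight to
contribute. Lemma~\ref{formulas} now reads
$$
G_i\,\om_y=-u, \qquad G_iB(X_0)=-u+\nu w+\nu(\al_i,\al_i)u, \qquad
G_iR(X_+)=w-t_iu .
$$
Therefore
$$
G_iI_y=\big(t_i+(\al_i,\al_i)-\nu^{-1}+k\big)u
=\big(t_i+(\al_i,\al_i)-h^\vee\big)u .
$$

To find $t_i$, note that $\ad f_i\ad e_i$ has trace $2h^\vee$ on $\g$ and
trace $(\al_i,\al_i)$ on $\h$. By duality, its trace on $\n_-$ is the
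trace on $\n_+$ of $\ad e_i\ad f_i=\ad f_i\ad e_i+\ad\al_i$. This is
$t_i+(2\rho,\al_i)=t_i+(\al_i,\al_i)$, where $2\rho$ is the sum of the
positive roots. Thus $2h^\vee=2t_i+2(\al_i,\al_i)$, and $G_iI_y=0$.
\end{proof}

\begin{lem}    \label{rigid}
The vectors of degree zero in $K_\nu(\g)$ are the constants. A vector of
degree one in $K_\nu(\g)$ is determined by its symbol.
\end{lem}

\begin{proof}
The $e_i$ generate $\n_+$, so a function killed by all the $e^R_i$ is
constant.

Let $u=B(\phi)+\om$ be a vector of $K_\nu(\g)$ with zero symbol. By
Lemma~\ref{formulas} the symbol of $G_iu$ is $\nu(\al_i,\phi)e^R_i$. Hence
$\phi=0$. The two terms of $G_i\om$ must then vanish separately, that
is, $e^R_i(0)\om=e^R_i(1)\om=0$ for all $i$. Taking commutators, we find
that $\om(e^R)=e^R(1)\om=0$ for all $e\in\n_+$. The vector fields $e^R$
span every tangent space of $N_+$, so $\om=0$.
\end{proof}

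\subsection{Commutation relations}

\begin{prop}    \label{wakimoto}
For every $\nu\neq 0$ the operators $I_y(n)$ make each $W_\la$ a
$\G$--module of level $k$, on which $\h$ acts according to the weight
grading. The $G_i$ are homomorphisms of $\G$--modules, and we obtain a
homomorphism of vertex algebras $V_k\to K_\nu(\g)$.
\end{prop}

\begin{proof}
Identify $N_+$ with the big cell of $G/B_-$. We have
$\exp(-sy)g=g\exp(-sX(g))$, so $y$ acts on functions on this cell by the
vector field $\xi_y=-\sum X_+^\beta e^R_\beta$. Thus
$\sigma(I_y)=\xi_y$ and $[\xi_y,\xi_{y'}]=\xi_{[y,y']}$.

By Proposition~\ref{screened} and \eqref{der}, the vectors
$I_y(n)I_{y'}$ lie in $K_\nu(\g)$. They vanish for $n \geq 2$. By
\eqref{symbol} and Lemma~\ref{rigid},
\begin{equation}    \label{ope}
I_y(0)I_{y'}=I_{[y,y']}, \qquad I_y(1)I_{y'}=\kappa(y,y')\in\C .
\end{equation}
The bilinear form $\kappa$ is invariant, because $0$th modes are
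derivations. It is therefore a multiple of $(\cdot,\cdot)$, and we can
compute it on $\h$.

For $y=h\in\h$ we have $X_0=h$, $\om_h=0$ and
$\xi_h=-\sum(\al,h)x_\al\,\pa/\pa x_\al$. The vector $R(X_+)$ has weight
zero and involves no $b$'s, and there are no non-zero one-forms of weight
zero. Hence
$$
I_h=\nu^{-1}b_h(-1)-\sum_{\al\in\De_+}(\al,h)\,a_\al(-1)x_\al .
$$
This shows that $I_h(0)$ acts according to the weight grading, and that
$$
\kappa(h,h')=\nu^{-1}(h,h')-\sum_{\al\in\De_+}(\al,h)(\al,h')=k(h,h').
$$
So \eqref{ope} are the defining relations of $V_k$. The $G_i$ commute
with the $I_y(n)$ by \eqref{der}.
\end{proof}

\begin{rem}
If the $\nu^{-1}b_h$ are taken as the generating fields, the identities
\eqref{ope} become polynomial in $k$. So formula \eqref{current} also
gives the realization at the critical level $k=-h^\vee$.\qed
\end{rem}

\section{The kernel}    \label{kernel}

From now on $\nu\notin\Q$.

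\subsection{Induced modules}

\begin{lem}    \label{casimir}
Let $E$ be a $\g$--module which is a sum of weight spaces with weights in
$-Q_+$.

{\rm (a)} Every vector of $\Ind E$ killed by $t\g[t]$ lies in $E$.

{\rm (b)} If an operator $\pa$ on $\Ind E$ satisfies
$[\pa,y(n)]=-ny(n-1)$, then its kernel consists of $\g$--invariant vectors
of $E$.
\end{lem}

\begin{proof}
(a) Let $\{y_a\}$, $\{y^a\}$ be dual bases of $\g$, let
$\Omega_0=\sum y^a(0)y_a(0)$, and let $d$ be the degree operator. The
Casimir operator
$$
\Omega=\Omega_0+2\sum_{n>0}\sum_a y^a(-n)y_a(n)-2(k+h^\vee)d
$$
commutes with $\G$, see \cite[Sect.~12.8]{K}. Hence it acts on
$U(t^{-1}\g[t^{-1}])\otimes E$ as $1\otimes\Omega_0$. A non-zero eigenspace
of $\Omega_0$ in $E$ contains a highest weight vector, of weight $\mu$ in
the root lattice, so the eigenvalue is $(\mu,\mu+2\rho)\in\Q$. Thus all
eigenvalues of $\Omega$ are rational.

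The vectors of a given degree $n>0$ killed by $t\g[t]$ form a
$\g$--module whose weights lie in the root lattice and are bounded above.
If it were non-zero, it would contain a highest weight vector, of weight
$\mu$ say. On this vector $\Omega$ would have the irrational eigenvalue
$(\mu,\mu+2\rho)-2n/\nu$.

(b) Let $\pa w=0$. If $n\geq 1$ and $y(n)w=0$, then $y(n-1)w=0$ by the
commutation relation. Since $y(n)w=0$ for large $n$, we get
$\g[t]w=0$, and (a) applies.
\end{proof}

\begin{prop}    \label{induced}
For $\la\in -Q_+$ the natural map $\Ind(Av_\la)\to W_\la$ is an
isomorphism.
\end{prop}

\begin{proof}
The kernel is a graded submodule with no vectors of degree zero. If it
were non-zero, its lowest component would be killed by $t\g[t]$, contrary
to Lemma~\ref{casimir}(a). On the other hand, both modules have
finite-dimensional components of each degree and weight, and both have
the character
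$$
\on{ch}(Av_\la)\prod_{n>0}\Big((1-q^n)^{-\ell}
\prod_{\al\in\De_+}(1-q^ne^{\al})^{-1}(1-q^ne^{-\al})^{-1}\Big).
$$
So the map is also surjective.
\end{proof}

\subsection{The vertex algebra $K_\nu(\g)$}
Put $W'=\bigoplus_i W_{-\al_i}$ and $S=(G_1,\ldots,G_\ell):W_0\to W'$. By
Lemma~\ref{rigid}, in degree zero we have an exact sequence of
$\g$--modules
$$
0\to\C\to A\to\bigoplus_{i=1}^\ell Av_{-\al_i}\to C\to 0,
$$
where $C$ denotes the cokernel. By Propositions \ref{wakimoto}
and~\ref{induced}, the map $S$ is obtained from the middle arrow by
induction. Since $\Ind$ is exact, so is the sequence
\begin{equation}    \label{exact}
0\longrightarrow V_k\longrightarrow W_0\stackrel{S}{\longrightarrow}W'
\longrightarrow\Ind C\longrightarrow 0 .
\end{equation}
Its first map is the homomorphism of Proposition~\ref{wakimoto}, as both
are $\G$--linear and preserve the vacuum. This proves the first half of
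Theorem~\ref{main}.

\subsection{The Lie algebra $J_\nu(\g)$}    \label{functionals}
The operator $\pa$ acts on the sequence \eqref{exact} and satisfies
$[\pa,I_y(n)]=-nI_y(n-1)$. The modules $Av_{-\al_i}$ and $C$ have no
non-zero vectors of weight zero. By Lemma~\ref{casimir}(b), $\pa$ is
injective on $W'$ and on $\Ind C$. Looking at the highest power of $z$,
we see that $D=\pa+\pa_z$ is injective on $W'[z,z^{-1}]$ and on
$(\Ind C)[z,z^{-1}]$.

The embedding $V_k\to W_0$ induces a homomorphism of Lie algebras
$\ol{V}_k\to\ol{W}_0$ with image in $J_\nu(\g)$. It is injective. Indeed,
suppose that $F\in W_0[z,z^{-1}]$ and $DF\in V_k[z,z^{-1}]$. Then $DSF=0$,
so $SF=0$ and $F\in V_k[z,z^{-1}]$.

Now let $F\in W_0[z,z^{-1}]$ represent an element of $J_\nu(\g)$, so that
$SF=DF'$ with $F'\in W'[z,z^{-1}]$. The image of $F'$ in
$(\Ind C)[z,z^{-1}]$ is killed by $D$, so it is zero. Thus $F'=SF''$ for
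some $F''\in W_0[z,z^{-1}]$. Then $S(F-DF'')=0$, and so
$F-DF''\in V_k[z,z^{-1}]$. Therefore $\ol{V}_k\simeq J_\nu(\g)$, and
Theorem~\ref{main} is proved.

\begin{rem}    \label{faithful}
One may also define $U_k(\G)\lo$ as the span of the operators $u_{(n)}$,
$u \in V_k$, in the completed enveloping algebra. It is standard that
this span is $\ol{V}_k$; for completeness we check that $\ol{V}_k$ acts
faithfully on $V_k$.

Let a homogeneous element act by zero. Modulo $\on{Im}D$ it can be
written as $\sum_{n=-1}^m u_nz^n$. Applying it to the vacuum gives
$u_{-1}=0$. Commuting it $m$ times with $\pa$ gives $(u_m)_{(0)}=0$. Let
$r=\deg u_m$. If $r=0$, then $u_mz^m\in\on{Im}D$. If $r=1$, then $u_m=0$,
as $\g$ has no center. If $r\geq 2$, apply $(u_m)_{(0)}$ to the Sugawara
vector. By skew-symmetry the result is $\pa((r-1)u_m+\pa u')$ for some
$u'$, so $u_m\in\on{Im}\pa$ by Lemma~\ref{casimir}(b). In each case we
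can lower $m$, and by induction the element is zero in $\ol{V}_k$.\qed
\end{rem}

\end{document}
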